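\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\var}{\operatorname{var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fN}{\mathfrak N}

\begin{document}

\title[Polynomial codimension growth in positive characteristic]{Varieties of associative algebras with polynomial codimension growth in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the associative algebras of polynomial codimension growth over an arbitrary field of characteristic $p>0$ by an explicit finite list of excluded varieties. Kemer's two obstructions from characteristic zero, read at the level of multilinear identities, suffice if and only if $p=2$. Exactly one more is needed for $p=3$ and for $p=5$, and for $p\geq5$ the list has $(p+1)/2$ members. It follows that the codimensions of any associative algebra are either polynomially bounded or at least $2^{n-1}$ for every $n$. This bound is sharp. It rules out intermediate growth in characteristic two, the case not covered by a theorem of Ratseev. As an application, we obtain the corresponding dichotomy for central codimensions.
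\end{abstract}

\maketitle

\section{Introduction}

The $n$th codimension $c_n(A)$ of an associative algebra $A$ is the number of multilinear polynomials of degree $n$ that are linearly independent as functions on $A$. Regev~\cite{Regev} showed that this sequence grows at most exponentially as soon as $A$ satisfies a multilinear identity. In characteristic zero, the slowest kind of growth was described by Kemer~\cite{Kemer78,Kemer79}. The sequence is polynomially bounded exactly when the variety of $A$ contains neither the Grassmann algebra nor the algebra $UT_2$ of upper triangular $2\times2$ matrices. These two algebras therefore generate the only varieties of \emph{almost polynomial growth}, that is, the only minimal varieties whose growth is not polynomial.

Kemer's argument uses the ordinary characters of the symmetric groups, and less is known over a field of characteristic $p>0$. Petrogradsky~\cite{Petrogradsky} proved that the exponential growth rate is an integer when the commutator ideal is nilpotent. Ratseev~\cite{Ratseev11,Ratseev14} refined these estimates and proved that there is no growth between polynomial and exponential, provided that $p\neq2$. As far as we know, the case $p=2$ has remained open, and no complete list of obstructions to polynomial growth has been published for any $p$.

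We give such a list for every $p$ (Theorem~\ref{main}), with no assumption on the field or on the algebra. Besides the multilinear identities of $UT_2$ and the consequences of $[[x,y],z]$, it contains ideals $\fR_\gamma$ defined by trace identities with $\tr(1)=\gamma$. Here $2\leq\gamma\leq(p-1)/2$ if $p\geq5$, and $\gamma=2$ if $p=3$. No further ideal is needed if $p=2$. Every member of the list has codimensions at least $2^{n-1}$, which gives a sharp form of the dichotomy in all characteristics.

As a consequence, there are finitely many varieties of almost polynomial growth over any infinite field. There are exactly two if $p=2$ and exactly three if $p=3$ or $5$. For $p\geq7$ we prove that their number lies between $3$ and $(p+1)/2$. We do not decide whether all the ideals $\fR_\gamma$ with $\gamma\geq3$ are needed.

The additional obstructions are not new objects. They belong to the $\gamma$-classical varieties of Razmyslov~\cite{Razmyslov}, who used such varieties to construct nonsolvable Engel algebras. The prime varieties inside that of $2\times2$ matrices were studied by Kemer~\cite{Kemer01}. Our contribution is the completeness of the list.

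The main step is to construct a trace on a variety that is minimal with respect to having a nonnilpotent commutator ideal. Such a variety is prime. Central polynomials of prime varieties were obtained by Kemer and Belov (see~\cite{Belov}). Samoilov studied their unitary closure~\cite{Samoilov10} and related them to trace identities when $p$ is large compared with the matrix type~\cite{Samoilov13}. Our construction works for all $p$. It combines the Razmyslov--Zubrilin calculus of alternating polynomials~\cite{Razmyslov,Zubrilin} with multilinear versions of Martindale's lemma and of the Goldman element of an Azumaya algebra. The trace leads to ideals in the group algebras of the symmetric groups, which we treat with Kleshchev's branching rules. This last step is close in spirit to the work of Baranov and Kleshchev~\cite{BK} and of Coulembier~\cite{Coulembier} on maximal ideals, although their classifications are not used.

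\section{Multilinear identities and codimensions}\label{sec:prelim}

Let $F$ be a field of characteristic $p>0$, and let $F\langle X\rangle$ be the free associative algebra without unit on a countable set $X$. Algebras need not be unital. Unless stated otherwise, polynomials are multilinear, and polynomials that are multiplied together or substituted into one another have disjoint sets of variables. We write $P_n$ for the space of multilinear polynomials in $x_1,\ldots,x_n$.

A \emph{multilinear ideal} $I$ is a family of spaces of multilinear polynomials, one for each finite nonempty set of variables, that is closed under renaming the variables, under the substitutions $x\mapsto xy$, and under left and right multiplication by a new variable. We put
\[
c_n(I)=\dim P_n/(P_n\cap I).
\]
The multilinear identities of an algebra $A$ form a multilinear ideal $I(A)$, and $c_n(A)=c_n(I(A))$. Conversely, let $R_I$ be the quotient of $F\langle X\rangle$ by the span of $I$ and of all monomials with a repeated letter. Then $I(R_I)=I$. The multilinear ideal generated by $f$ is denoted by $\langle f\rangle$.

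\begin{remark}\label{rem:var}
If $F$ is infinite, then $R_I\in\var(A)$ if and only if $I(A)\subseteq I$. Necessity is clear. For the converse, evaluate a multihomogeneous identity $g$ of $A$ on linear combinations of monomials in $R_I$. The terms that use a monomial twice vanish. What remains is a combination of values of the complete linearization of $g$, and this linearization lies in $I$.
\end{remark}

Set
\[
\pi_r=[x_1,x_2][x_3,x_4]\cdots[x_{2r-1},x_{2r}].
\]
Since $[a,b]u=[a,bu]-b[a,u]$, the ideal $\langle\pi_r\rangle$ consists of the multilinear elements of the $r$th power of the commutator ideal. We call $I$ \emph{extremal} if it is maximal among the multilinear ideals that contain no $\pi_r$. By Zorn's lemma, every multilinear ideal containing no $\pi_r$ lies in an extremal one.

We call $I$ \emph{unitary} if $x_1\notin I$ and $I$ is closed under the substitution $x\mapsto1$ in polynomials of degree at least two. In this case the identities in $I$ remain valid when a unit is adjoined to $R_I$.

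For $S\subseteq\{1,\ldots,n\}$, let $S^c$ be its complement, and let $x_S$ be the product of the $x_i$, $i\in S$, in increasing order. If $|S|$ is even, let $\pi_S$ be $\pi_{|S|/2}$ written in these variables in increasing order.

\begin{lemma}\label{lem:lower}
If $I$ is unitary and contains no $\pi_r$, then $c_n(I)\geq2^{n-1}$ for all $n$.
\end{lemma}

\begin{proof}
Suppose that a nontrivial combination $\sum\alpha_Sx_{S^c}\pi_S$, taken over the subsets of even size, lies in $I$. Choose a minimal $S$ with $\alpha_S\neq0$, and set the variables outside $S$ equal to $1$. This gives $\pi_S\in I$, or $1=0$ if $S$ is empty, a contradiction.
\end{proof}

Codimensions and inclusions between multilinear ideals are unaffected by extension of scalars, and all the ideals in our list are defined over the prime field $\mathbb F_p$. \emph{In the proofs we therefore assume that $F$ is algebraically closed.}

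The simple $FS_m$-modules $D^\lambda$ are labelled by the $p$-regular partitions $\lambda$ of $m$. Let $e_\lambda$ be a primitive idempotent with $e_\lambda D^\lambda\neq0$. Let $V=F^N$, and let $T(\lambda)$ be the indecomposable tilting $GL(V)$-module of highest weight $\lambda$. We use the following standard facts; see \cite{Erdmann} and \cite[Chapter II.E]{Jantzen}.
\begin{enumerate}
\item[(T1)] The module $e_\lambda V^{\otimes m}$ is isomorphic to $T(\lambda)$ if $\lambda$ has at most $N$ rows, and is zero otherwise. Its dimension is the composition multiplicity of $D^\lambda$ in $V^{\otimes m}$.
\item[(T2)] If $N=2$ and $\lambda_1-\lambda_2\geq p-1$, then $p$ divides $\dim T(\lambda)$. Moreover, $T((p^2-1))$ is the symmetric power $S^{p^2-1}V$. It restricts to the Steinberg module of $SL_2(\mathbb F_{p^2})$, which is projective.
\item[(T3)] If $N=3$ and $p=2$, then $T((2a+2,1))\cong T((2,1))\otimes T((a))^{[1]}$, where $[1]$ denotes the Frobenius twist.
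\end{enumerate}

\section{The excluded varieties}\label{sec:excluded}

In this section we introduce the ideals in our list and estimate their codimensions. The first two are
\[
\fU=I(UT_2)\qquad\text{and}\qquad\fG=\langle[[x_1,x_2],x_3]\rangle .
\]
For odd $p$, the ideal $\fG$ consists of the multilinear identities of the Grassmann algebra. For $p=2$, the same role is played by the extended Grassmann algebra; see~\cite{DKV}.

\begin{lemma}\label{lem:UG}
The following statements hold.
\begin{enumerate}
\item $c_n(\fU)\geq2^{n-1}$ for all $n$.
\item Let $I$ be unitary. Suppose that, for every $f\in I$ and every variable $y$, the coefficients of the monomials of $f$ ending in $y$ have sum zero. Then $I\subseteq\fU$.
\item The ideal $\fG$ is extremal, and $c_n(\fG)=2^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the monomials $x_Sx_1x_T$, where $S\sqcup T=\{2,\ldots,n\}$. They are separated by the evaluations that send $x_1$ to $e_{12}$ and the other variables to $e_{11}$ or $e_{22}$.

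(2) The algebra $UT_2$ is spanned by $1,e_{11},e_{12}$. Since $I$ is unitary, it suffices to evaluate on $e_{11}$ and $e_{12}$. If $e_{12}$ is used twice, every monomial vanishes. If it is used once, we obtain one of the given sums times $e_{12}$. If it is not used, we obtain the total of these sums times $e_{11}$.

(3) In every characteristic, the polynomials $x_{S^c}\pi_S$ form a basis of $P_n$ modulo $\fG$ \cite{DKV}. This gives the codimensions and shows that $\pi_r\notin\fG$. Given a nontrivial combination of these polynomials, choose a minimal $S$ that occurs, and substitute commutators for the variables outside $S$. Commutators are central modulo $\fG$, so the result is a nonzero multiple of some $\pi_r$.
\end{proof}

The remaining ideals are defined by means of traces, following Razmyslov~\cite{Razmyslov}. Let $S_m$ act on $\{0,\ldots,m-1\}$. We identify $FS_{n+1}$ with the space of multilinear trace polynomials in $x_1,\ldots,x_n$ by
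\[
(0\,i_1\cdots i_s)(j_1\cdots j_t)\cdots\ \longleftrightarrow\ x_{i_1}\cdots x_{i_s}\tr(x_{j_1}\cdots x_{j_t})\cdots .
\]
Thus $P_n$ is the span of the cycles of length $n+1$.

Fix $\gamma\in F$. Let $\partial:FS_{m+1}\to FS_m$ be the linear map that deletes $m$ from the cycle notation of a permutation, and multiplies by $\gamma$ if $m$ was a fixed point. It is a map of $FS_m$-bimodules, and it corresponds to setting $x_m=1$ with $\tr(1)=\gamma$. A \emph{$\gamma$-ideal} is a family $J$ of two-sided ideals $J_m\subseteq FS_m$ such that
\[
J_m\subseteq J_{m+1}\quad\text{and}\quad\partial J_{m+1}\subseteq J_m\qquad(m\geq1).
\]

The \emph{contraction} of two variables $x,y$ is right multiplication by their transposition, followed by the substitution $x=y=1$. Explicitly, for possibly empty words $u,v,w$,
\begin{equation}\label{eq:contract}
uxvyw\longmapsto\tr(v)\,uw,\qquad\tr(ux)\,vyw\longmapsto vuw .
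\end{equation}
The same rules apply inside a trace, and with $x$ and $y$ interchanged.

\begin{remark}\label{rem:ops}
A family of spaces of trace polynomials is a $\gamma$-ideal if and only if it is closed under renaming, the substitutions $x\mapsto xy$ and $x\mapsto1$, multiplication on either side by $y$ or by $\tr(y)$, and contraction. Indeed, each of these operations is composed of inclusions, multiplications by permutations and maps $\partial$. Conversely, right multiplication by $(i\,j)$ is obtained by substituting $x_i\mapsto x_ix$ and $x_j\mapsto x_jy$ and then contracting $x,y$. For the index $0$, the substitution is replaced by left multiplication by the new variable. Left multiplication by $(i\,j)$ is obtained symmetrically.
\end{remark}

Let $\fN^\gamma$ be the largest $\gamma$-ideal with $\fN^\gamma_2=0$. It consists of the elements from which no nonzero element of $FS_2$ can be obtained by inclusions, multiplications by permutations and maps $\partial$. In particular, it is defined over $\mathbb F_p$ when $\gamma\in\mathbb F_p$. We define $\fR_\gamma$ to be the family of ordinary polynomials that lie in $\fN^\gamma$. By Remark~\ref{rem:ops}, it is a unitary multilinear ideal.

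\begin{lemma}\label{lem:gamma}
Let $L=\sum_{i<m}(i\,m)\in FS_{m+1}$. Let $t_\gamma$ be the linear function that sends a permutation with $c$ cycles to $\gamma^c$.
\begin{enumerate}
\item Every $\gamma$-ideal $J$ satisfies $J_{m+1}(\gamma+L)\subseteq FS_{m+1}J_m$.
\item If $\gamma\neq0,\pm1$, then every two-sided ideal of $FS_m$ on which $t_\gamma$ vanishes lies in $\fN^\gamma_m$.
\item If $\gamma\neq0$, then $\fR_\gamma$ contains no $\pi_r$. Hence $c_n(\fR_\gamma)\geq2^{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\operatorname{pr}:FS_{m+1}\to FS_m$ be the projection that kills the permutations moving $m$. A check on permutations gives $\partial b=\operatorname{pr}(b(\gamma+L))$. Therefore $b(\gamma+L)=\sum_\sigma\sigma\,\partial(\sigma^{-1}b)$, where $\sigma$ runs over representatives of $S_{m+1}/S_m$.

(2) The spaces $\{a\in FS_m\mid t_\gamma(a\,FS_m)=0\}$ are two-sided ideals, because $t_\gamma$ is a class function. They form a $\gamma$-ideal, because $t_\gamma\partial=t_\gamma$. The component with $m=2$ is zero, since the corresponding Gram determinant is $\gamma^4-\gamma^2$.

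(3) Contracting $x,y$ in $[x_1,x][y,x_2]$ gives
\begin{equation}\label{eq:twocomm}
\gamma x_1x_2-\tr(x_1)x_2-\tr(x_2)x_1+\tr(x_1x_2).
\end{equation}
Alternating $x_1$ and $x_2$ then gives $\gamma[x_1,x_2]$. So $\pi_r\in\fN^\gamma$ would imply that $\pi_1=(012)-(021)$ lies in $\fN^\gamma$. Multiplying by $(012)$ and applying $\partial$, we would get $(01)-\gamma\in\fN^\gamma_2$, a contradiction. The estimate follows from Lemma~\ref{lem:lower}.
\end{proof}

Our list of excluded ideals is
\[
\mathcal L=\{\fU,\fG\}\cup\{\fR_\gamma\mid\gamma\in\Gamma\},\qquad
\Gamma=\begin{cases}\varnothing,&p=2,\\ \{2\},&p=3,\\ \{2,\ldots,(p-1)/2\},&p\geq5.\end{cases}
\]
The next lemma shows that $\fR_2$ cannot be omitted.

\begin{lemma}\label{lem:R2}
If $p$ is odd, then $\fR_2$ is contained neither in $\fU$, nor in $\fG$, nor in $\fR_\gamma$ for $\gamma\in\Gamma\setminus\{2\}$.
\end{lemma}

\begin{proof}
Let $V=F^2$. Let $K_m$ consist of the elements of $FS_m$ whose action on $V^{\otimes m}$ factors through a projective $SL_2(\mathbb F_{p^2})$-module. For $\gamma=2$ the map $\partial$ is the partial trace, so $K$ is a $2$-ideal. The summands $\Lambda^2V$ and $S^2V$ of $V^{\otimes2}$ are not projective, since their dimensions are not divisible by $p^2$. Hence $K_2=0$ and $K\subseteq\fN^2$. In particular, $\fN^2$ contains the multilinear trace identities of $M_2(F)$, which are the elements acting as zero.

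For $u,v\in M_2(F)$ put $\bar u=u-\frac12\tr(u)$ and $\beta(u,v)=\bar u\bar v+\bar v\bar u$, which is a scalar. Then $[u,[v,w]]=2\beta(u,v)\bar w-2\beta(u,w)\bar v$. Expanding the right side below by this rule gives the well-known identity
\begin{equation}\label{eq:absorb}
4\beta(u,v)[y,z]=[[u,[v,y]],z]-[[u,[v,z]],y]+[v,[u,[y,z]]].
\end{equation}
When $u$ and $v$ are commutators, we have $\beta(u,v)=uv+vu$, and \eqref{eq:absorb} becomes an ordinary identity. Modulo $\fG$ it reads $8\pi_3=0$. Thus $\fR_2\not\subseteq\fG$.

Next, let $m=p^2-1$ and $h=e_{11}-e_{22}$. By (T1) and (T2), we have $e_{(m)}\in K_m$. Letting this idempotent act on $\{1,\ldots,m\}$, we obtain a polynomial $q(x_1,\ldots,x_m)\in\fN^2$ in which all variables occur inside traces. The value $q(h,\ldots,h)$ is the trace of $h$ on $S^mV$, which equals $1$. By Remark~\ref{rem:ops},
\[
q(\bar x_1,\ldots,\bar x_m)[y,z]\in\fN^2 .
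\]
On $M_2(F)$ we have $2\bar u\bar v=\beta(u,v)+[u,v]$. Hence $q(\bar x_1,\ldots,\bar x_m)$ is a polynomial in expressions $\beta(u,v)$ with $u,v$ Lie monomials. By repeated use of \eqref{eq:absorb}, the displayed element agrees on $M_2(F)$ with a multilinear Lie polynomial $f$. Then $f\in\fR_2$ and $f(h,\ldots,h,e_{11},e_{12})=e_{12}$. Thus $\fR_2\not\subseteq\fU$.

Finally, let $\gamma\in\Gamma\setminus\{2\}$. The element $L\in FS_3$ satisfies $(L^2-1)(L^2-4)=0$, so $\fN_3^\gamma=0$ by Lemma~\ref{lem:gamma}(1). Consider the identity
\[
\bigl[[x_1,x][y,z]+[y,z][x_1,x],\,x_2\bigr]\,w
\]
of $M_2(F)$. Contract $x,y$ using \eqref{eq:twocomm}, and then contract $z,w$. The result is an element of $FS_3$ in which $x_1x_2$ has coefficient $-2$. Hence this identity does not lie in $\fR_\gamma$.
\end{proof}

\section{When the commutator ideal is nilpotent}

In this case $\fU$ is the only obstruction. Finer estimates for such varieties can be found in \cite{Petrogradsky,Ratseev11}. We give a direct proof of the statement that we need.

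\begin{proposition}\label{prop:nilp}
If $\pi_r\in I$ and $I\not\subseteq\fU$, then $c_n(I)$ is polynomially bounded.
\end{proposition}

\begin{proof}
For a polynomial $f(y,x_1,\ldots,x_s)$, let $\alpha_S(f)$ be the sum of the coefficients of the monomials in which the variables preceding $y$ are exactly the $x_j$ with $j\in S$. Some $f\in I$ has a nonzero value on matrix units of $UT_2$. Hence $\alpha_{S_0}(f)\neq0$ for a suitable choice of $y$ and $S_0$. We attach to $f$ its \emph{symbol}
\[
\sum_S\alpha_S(f)\,t^{\otimes S}\otimes(t')^{\otimes S^c}\in(Ft\oplus Ft')^{\otimes s}.
\]
For $j=1,\ldots,s$ in turn, take a new variable $x_j'$ and replace $f$ by
\[
f|_{x_j\mapsto x_jx_j'}-fx_j'\quad\text{if }j\in S_0,\qquad
x_j'f-f|_{x_j\mapsto x_jx_j'}\quad\text{if }j\notin S_0 .
\]
This deletes the terms of the symbol in which $S$ and $S_0$ disagree at $j$, and tensors the other terms with $t-t'$. We end with a polynomial $g\in I$ whose symbol is a nonzero multiple of a product of $2s$ factors, each equal to $t$, $t'$ or $t-t'$.

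Let $C$ be the commutator ideal of $R_I$, and put $C^0=R_I$. Since $C^r=0$, it suffices to bound the multilinear part of $C^i/C^{i+1}$ for each $i<r$. This part is spanned by the products $u_0c_1u_1\cdots c_iu_i$, where the $c_a$ are commutators of two variables and the $u_a$ are possibly empty words. The order of the letters inside each $u_a$ is irrelevant.

In degree $n$ there are at most $n^{2i}$ choices of $c_1,\ldots,c_i$. Fix one. The corresponding products span an image of $U^{\otimes(n-2i)}$, where $U$ has basis $t_0,\ldots,t_i$ and $t_a$ places a letter in $u_a$. For $a<b$, substitute $c_{a+1}u_{a+1}\cdots c_b$ for $y$ in $g$. We obtain vectors
\[
\ell_1,\ldots,\ell_{2s}\in\{t_a,\ t_b,\ t_a-t_b\}
\]
such that every decomposable tensor having these factors in distinct positions is mapped to zero.

Filter $U^{\otimes d}$ by the spans $B_j$ of the decomposable tensors having $\ell_1,\ldots,\ell_j$ in distinct positions, for $0\leq j\leq2s$. The space $B_{2s}$ is mapped to zero, and $B_j/B_{j+1}$ is an image of at most $d^j$ copies of $(U/F\ell_{j+1})^{\otimes(d-j)}$. The relations for the other pairs $a<b$ pass to these copies, so we may repeat the argument for each pair.

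At the end we have polynomially many tensor powers of quotients of $U$. In each of these quotients, for all $a<b$, one of $t_a$, $t_b$, $t_a-t_b$ vanishes. Such a quotient has dimension at most one, and the proposition follows.
\end{proof}

\section{Traces on extremal varieties}\label{sec:traces}

Throughout this section, $I$ is an extremal ideal and $\equiv$ denotes congruence modulo $I$.

\begin{lemma}\label{lem:prime}
Let $u,v\notin I$.
\begin{enumerate}
\item For a new variable $x$, we have $uxv\notin I$.
\item If $K$ is the ideal of $R_I$ spanned by $\langle u\rangle$, then $I(K)=I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By maximality, $\pi_r\in I+\langle u\rangle$ and $\pi_s\in I+\langle v\rangle$ for some $r,s$. If $uxv\in I$, then $\pi_rx\pi_s\in I$, and hence $\pi_{r+s+1}\in I$.

(2) Otherwise $I(K)$ contains some $\pi_r$, so the commutator ideal $K'$ of the algebra $K$ is nilpotent. The ideal of $R_I$ generated by $K'$ has its cube inside $K'$ (Andrunakievich's lemma), so it is nilpotent too. It is spanned by multilinear elements and stable under renaming, so it is zero by (1). Thus $K$ is commutative. For $a,b\in K$ and $x,y\in R_I$ we then have
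\[
abxy=(bx)(ay)=(ay)(bx)=abyx .
\]
Hence $K^2[x,y]=0$, contrary to (1).
\end{proof}

A polynomial is \emph{alternating} in a set of variables if it has the form $\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma g$, where $\sigma$ runs over the permutations of that set. We have $I\neq0$, since $\fG$ contains no $\pi_r$. By a theorem of Kemer~\cite{Kemer95}, every PI-algebra in characteristic $p$ satisfies all the multilinear identities of some matrix algebra. Consequently there is a largest integer $k$ such that some polynomial alternating in $k$ variables lies outside $I$. Since $\pi_1\notin I$, we have $k\geq2$.

The following rules are due to Razmyslov and Zubrilin. We include a proof that is valid in any characteristic.

\begin{lemma}\label{lem:cramer}
Let $H$ be alternating in $Y=\{y_1,\ldots,y_k\}$.
\begin{enumerate}
\item If $y$ is another variable of $H$, then $H\equiv\sum_iH|_{y\leftrightarrow y_i}$.
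\item If $H$ is also alternating in a disjoint set $Y'$ of $k$ variables, then $H(Y,Y')\equiv H(Y',Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the difference of the two sides is alternating in $k+1$ variables. For (2) and $T\subseteq Y'$, let $E_T$ be the sum of the polynomials obtained from $H$ by exchanging $T$ with a subset of $Y$ of the same size. If $S\subseteq Y'$ is nonempty, then $\sum_{T\subseteq S}(-1)^{|T|}E_T$ is alternating in $Y\cup S$, so it lies in $I$. Induction on $|S|$ gives $E_S\equiv H$. Now take $S=Y'$.
\end{proof}

\begin{lemma}\label{lem:central}
The ideal $I$ is unitary. Moreover, there is a polynomial $\delta\notin I$, alternating in $k$ variables, such that $[\delta,y]\in I$.
\end{lemma}

\begin{proof}
Choose $f(y_1,\ldots,y_k)\notin I$ alternating in the displayed variables; its other variables are suppressed. Apply Lemma~\ref{lem:prime}(2) to $u=wf$, where $w$ is a new variable. It yields
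\[
f_0=f(h_1,\ldots,h_k)\notin I,
\]
where each $h_i=h_i(Y_i)$ is a copy of $wf$ or of $wfw'$ in new variables, with alternating set $Y_i$.

Let $W(y)$ be any polynomial in further variables, one of which is $y$. The two parts of Lemma~\ref{lem:cramer} give
\begin{align*}
f_0\,x\,W(y)&\equiv\sum_if(h_1,\ldots,y,\ldots,h_k)\,x\,W(h_i(Y_i))\\
&\equiv\sum_if(Y_i)\,x\,W\bigl(h_i(h_1,\ldots,y,\ldots,h_k)\bigr),
\end{align*}
where $y$ stands in the $i$th place. In each summand with $i\neq1$, we now exchange $Y_i$ with the set $Y_1$ occurring in $h_1$. This gives
\begin{equation}\label{eq:D}
f_0\,x\,W(y)\equiv f(Y_1)\,x\,W(D(y)),
\end{equation}
where the polynomial $D$ does not depend on $W$. By construction $D$ is alternating in $Y_2$, and none of its monomials begins with $y$.

By \eqref{eq:D} and Lemma~\ref{lem:prime}(1), $W\notin I$ implies $W(D(y))\notin I$. In particular, $D\notin I$. Applying \eqref{eq:D} to $f_0xyv$ in three ways and cancelling $f(Y_1)x$, we also get
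\begin{equation}\label{eq:centroid}
D(yv)\equiv yD(v)\equiv D(y)v .
\end{equation}

Write $D(y)=\sum_\nu a_\nu yb_\nu$, where the $a_\nu$ have positive degree. Let $D'(v;t)$ be a copy of $D(v)$ in new variables, with one more of its variables, $t$, displayed. Write $D'(v;t)=\sum_\mu c_\mu td_\mu$, and put
\[
z=\sum_\nu D'(a_\nu;tb_\nu).
\]
By \eqref{eq:centroid},
\[
zv\equiv\sum_\nu a_\nu D'(v;tb_\nu)=\sum_\mu D(c_\mu t)d_\mu\equiv\sum_\mu c_\mu D(t)d_\mu=D'(v;D(t)).
\]
The right side is not in $I$, so $z\notin I$. Applying \eqref{eq:centroid} to $D'$ gives $zyv\equiv yzv$. Hence $[z,y]\in I$ by Lemma~\ref{lem:prime}(1).

If $g(x_1,\ldots,x_n)\in I$ and $n\geq2$, then
\[
g(1,x_2,\ldots,x_n)\,x\,z\equiv g(z,x_2,\ldots,x_n)\,x\equiv0 .
\]
Hence $g(1,x_2,\ldots,x_n)\in I$, and $I$ is unitary. Finally, put $\delta=D(1)$. Then \eqref{eq:centroid} gives $D(y)\equiv y\delta\equiv\delta y$, so $\delta$ has the required properties.
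\end{proof}

Let $R$ be the algebra $R_I$ with a unit adjoined, and let $Z$ be its center. By Lemma~\ref{lem:prime}(1), if $c\in Z$ and $r\in R$ are nonzero and have no variable in common, then $cr\neq0$. We use this cancellation rule freely.

Let $y_1,\ldots,y_k$ be the alternating variables of $\delta$, and put $\lambda_i(y)=\delta|_{y_i\mapsto y}$. Each $\lambda_i$ maps $R$ to $Z$ and has the form $y\mapsto\sum cyd$. Here and below, the summation index of such finite sums is omitted. Lemma~\ref{lem:cramer}(1) gives
\begin{equation}\label{eq:dual}
\delta y=\sum_{i=1}^k\lambda_i(y)\,y_i\quad(y\in R),\qquad\lambda_i(y_i)=\delta .
\end{equation}
Whenever we use \eqref{eq:dual}, we take a copy of $\delta$ in new variables. In particular, for each $r\neq0$ some $\lambda_i(r)$ is nonzero.

\begin{lemma}\label{lem:mart}
If $\sum ayb=0$ for all $y\in R$, then $\sum B(a,b)=0$ for every $Z$-bilinear map $B:R\times R\to R$.
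\end{lemma}

\begin{proof}
Writing $\lambda_i(y)=\sum cyd$ shows that $\sum a\lambda_i(b)=0$. Hence, by \eqref{eq:dual},
\[
\delta\sum B(a,b)=\sum_iB\Bigl(\sum a\lambda_i(b),\,y_i\Bigr)=0 .\qedhere
\]
\end{proof}

For an operator $\varphi(y)=\sum ayb$, put $\varphi^\circ(y)=\sum bya$. By Lemma~\ref{lem:mart}, this is well defined, and $\varphi^\circ=0$ only if $\varphi=0$.

\begin{lemma}\label{lem:tau}
There are a sign $\varepsilon=\pm1\in F$ and a nonzero operator $\tau(y)=\sum ayb$, given by a multilinear polynomial, such that $\tau(R)\subseteq Z$, $\tau(uv)=\tau(vu)$ and $\tau^\circ=\varepsilon\tau$. For every $Z$-bilinear $B$ and every $u\in R$,
\begin{equation}\label{eq:slide}
\sum B(ua,b)=\sum B(a,bu),\quad\sum B(au,b)=\sum B(a,ub),\quad\sum B(b,a)=\varepsilon\sum B(a,b).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mart}, an operator $\varphi(y)=\sum ayb$ has central values if and only if it satisfies the first rule in \eqref{eq:slide}. Likewise, it vanishes on commutators if and only if it satisfies the second. Passing to $\varphi^\circ$ interchanges these two rules.

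Thus $\lambda_1^\circ$ is nonzero and vanishes on commutators. Composing it with a suitable $\lambda_i$ in new variables gives a nonzero operator $\varphi$ with both properties. If $\varphi+\varphi^\circ\neq0$, take $\tau=\varphi+\varphi^\circ$ and $\varepsilon=1$. Otherwise take $\tau=\varphi$ and $\varepsilon=-1$. The third rule follows from Lemma~\ref{lem:mart}.
\end{proof}

Fix such a $\tau$. Let $\tau_i(y)=\sum a_iyb_i$, $i\geq1$, be copies of $\tau$ in disjoint sets of variables, which are not used for any other purpose. For $i\neq j$ set
\[
\kappa_{ij}=\sum a_ia_jb_ib_j=\sum\tau_i(a_j)b_j=\sum a_i\tau_j(b_i).
\]

\begin{lemma}\label{lem:kappa}
The following statements hold.
\begin{enumerate}
\item The element $\kappa_{ij}$ is central and nonzero, and $\sum\tau_i(ua_j)b_j=\kappa_{ij}u$ for all $u\in R$.
\item In a product of factors $\kappa_{ij}$ and $\tau_l(u)$ with pairwise distinct indices, a transposition of two indices multiplies the product by $\varepsilon$.
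\item $\tau_i(1)\tau_j(1)=k\,\kappa_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:slide}, we have $\sum\tau_i(ua_j)b_j=\kappa_{ij}u$ and $\sum\tau_i(a_ju)b_j=u\kappa_{ij}$. The left sides agree, so $\kappa_{ij}$ is central.

Suppose that $\kappa_{ij}=0$, and put $r_l=\sum a_j\lambda_l(b_j)$. Applying $\lambda_l$ to the formula just proved gives $\tau_i(Rr_l)=0$, and hence $\tau_i(Rr_lR)=0$. Some $r_l$ is nonzero, since $\sum_lr_lyy_l=\delta\tau_j(y)$. Then $Rr_lR$ contains a nonzero central element $c$ that does not involve the variables of $\tau_i$. This gives $c\,\tau_i(y)=\tau_i(cy)=0$, a contradiction.

(2) The third rule in \eqref{eq:slide} gives $\kappa_{ij}=\varepsilon\kappa_{ji}$. Applying $\tau_l$ to the formula in (1) gives
\[
\kappa_{ij}\tau_l(u)=\tau_i\Bigl(u\sum a_j\tau_l(b_j)\Bigr)=\varepsilon\,\kappa_{lj}\tau_i(u).
\]
Since $\kappa_{lm}=\sum\tau_l(a_m)b_m$, this also covers an exchange between two factors $\kappa$. If at least one factor $\kappa$ is present, these transpositions generate all permutations of the indices. Otherwise, multiply by a factor $\kappa$ in new variables and cancel it afterwards.

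(3) We have $\sum\tau_i(b_ja_j)=\tau_i(\sum a_jb_j)=\tau_i(1)\tau_j(1)$. On the other hand, \eqref{eq:dual} and (1) give
\[
\delta\sum\tau_i(b_ja_j)=\sum_l\sum\lambda_l(b_j)\tau_i(y_la_j)=\sum_l\lambda_l(\kappa_{ij}y_l)=k\,\kappa_{ij}\delta .\qedhere
\]
\end{proof}

Choose $\gamma\in F$ with $\gamma^2=k$; its sign is at our disposal. We say that $I$ has \emph{type} $(\varepsilon,\gamma)$. By Lemma~\ref{lem:kappa}(3), $\gamma=0$ if and only if $\tau(1)=0$. If $\varepsilon\neq1$, then $k\kappa_{12}=k\kappa_{21}=-k\kappa_{12}$, so $\gamma=0$.

Substituting the pair $(a_j,b_j)$ for two variables and summing imitates the contraction \eqref{eq:contract}:
\begin{equation}\label{eq:wick}
\sum ua_jvb_jw=\tau_j(v)\,uw,\qquad\sum\tau_i(ua_j)\,vb_jw=\kappa_{ij}\,vuw .
\end{equation}
These rules also apply inside another $\tau_l$. Interchanging $a_j$ and $b_j$ multiplies the result by $\varepsilon$.

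\begin{proposition}\label{prop:unique}
For each $\varepsilon$, there is at most one extremal ideal of type $(\varepsilon,0)$.
\end{proposition}

\begin{proof}
Let $w$ be a multilinear monomial in $x_1,z_1,\ldots,x_{2r},z_{2r}$. For $j=1,\ldots,2r$ in turn, substitute $(a_j,b_j)$ for $(x_j,z_j)$ and apply \eqref{eq:wick}. Up to sign, the result is a product of factors $\kappa_{ij}$ and $\tau_l(1)$ in which each index occurs once. Since $\tau(1)=0$, Lemma~\ref{lem:kappa}(2) shows that it equals
\[
\ell(w)\,\kappa_{12}\kappa_{34}\cdots\kappa_{2r-1,2r},\qquad\ell(w)\in\{0,\pm1\}.
\]
The rules used to compute $\ell(w)$ depend only on $\varepsilon$, and the product of the factors $\kappa$ is nonzero. So if $I$ and $I'$ both have type $(\varepsilon,0)$, the linear extension of $\ell$ vanishes on $I+I'$.

Since $\sum[a_1,a_2]b_1b_2=\kappa_{12}-\tau_1(1)\tau_2(1)=\kappa_{12}$, the function $\ell$ takes the value $1$ on
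\[
\prod_{i=1}^r[x_{2i-1},x_{2i}]z_{2i-1}z_{2i}\in\langle\pi_r\rangle .
\]
Thus $I+I'$ contains no $\pi_r$, and $I=I'$ by maximality.
\end{proof}

\begin{proposition}\label{prop:trace}
If $I$ has type $(1,\gamma)$, then there is a $\gamma$-ideal $J$ with $I\subseteq J$ and $[x_1,x_2]\notin J$.
\end{proposition}

\begin{proof}
For a finite set $S$ of indices we define $\rho_S\in Z$. If $|S|$ is even, $\rho_S$ is the product of the $\kappa_{ij}$ over a pairing of $S$. If $|S|$ is odd, we put $\rho_S=\gamma^{-1}\tau_i(1)\rho_{S\setminus\{i\}}$, with $i\in S$, when $\gamma\neq0$, and $\rho_S=0$ when $\gamma=0$. By Lemma~\ref{lem:kappa}, the choices do not matter, and for $i,j\notin S$ we have
\begin{equation}\label{eq:rho}
\kappa_{ij}\rho_S=\rho_{S\cup\{i,j\}},\qquad\tau_i(1)\rho_S=\gamma\rho_{S\cup\{i\}} .
\end{equation}
For large $N$, define a linear map from trace polynomials of a given degree to $R$ by
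\[
\ev_N\bigl(w_0\tr(w_1)\cdots\tr(w_t)\bigr)=w_0\,\tau_1(w_1)\cdots\tau_t(w_t)\,\rho_{\{t+1,\ldots,N\}} .
\]
It is well defined by Lemmas~\ref{lem:tau} and~\ref{lem:kappa}(2). Let $J$ consist of the trace polynomials $f$ with $\ev_N(f)=0$ for all large $N$.

The map $\ev_N$ commutes with renaming, with $x\mapsto xy$ and with multiplication by a variable. By \eqref{eq:rho}, it also commutes with $x\mapsto1$. Moreover, $\ev_{N+1}(f\tr(y))=\tau_{N+1}(y)\ev_N(f)$. Finally, let $f'$ be the contraction of $x,y$ in $f$. By \eqref{eq:wick} and \eqref{eq:rho}, $\ev_{N+1}(f')$ is obtained from $\ev_N(f)$ by substituting $(a_{N+1},b_{N+1})$ for $(x,y)$ and summing. So $J$ is a $\gamma$-ideal by Remark~\ref{rem:ops}.

For an ordinary polynomial $f$ we have $\ev_N(f)=f\rho_{\{1,\ldots,N\}}$, and the second factor is nonzero for even $N$. Hence $f\in J$ if and only if $f\in I$.
\end{proof}

\section{Varieties with polynomial growth of codimensions}

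It remains to treat the $\gamma$-ideals with $\gamma=0$ or $\pm1$. Given a $\gamma$-ideal $J$, let $\Phi$ be the set of $p$-regular partitions $\lambda$ such that $J_{|\lambda|}D^\lambda=0$. The node in row $r$ and column $c$ of a diagram has residue $c-r\in\mathbb F_p$.

\begin{lemma}\label{lem:branch}
Let $\lambda\in\Phi$. A nonempty $p$-regular partition belongs to $\Phi$ if it is obtained from $\lambda$ in one of the following ways:
\begin{enumerate}
\item by removing a node that has no addable node of the same residue above it;
\item by adding a node of residue different from $-\gamma$ that has no removable node of the same residue below it;
\item by adding the highest addable node of residue $-\gamma$, provided that $\lambda$ has at least two addable nodes and no removable node of this residue.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=|\lambda|$, and let $\mu$ be the new partition. The module $FS_{m+1}\otimes_{FS_m}D^\lambda$ has the endomorphism $\theta:b\otimes v\mapsto bL\otimes v$, with generalized eigenspaces $f_iD^\lambda$, $i\in\mathbb F_p$. We use the modular branching rules \cite[Theorems 11.2.7 and 11.2.8]{Kleshchev}, together with \cite[Proposition 5.20]{CR} for the action of $\theta$. Let $i$ be the residue of the node in question. The rules give the following.
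\begin{itemize}
\item In case (1), $D^\mu$ is a composition factor of the restriction of $D^\lambda$.
\item In case (2), $D^\mu$ is a composition factor of $f_iD^\lambda$.
\item In case (3), $D^\mu$ is the socle of $f_iD^\lambda$. The nilpotency index of $\theta-i$ on $f_iD^\lambda$ equals the number of addable nodes of residue $i$.
\end{itemize}
Case (1) now follows from $J_{m-1}\subseteq J_m$. By Lemma~\ref{lem:gamma}(1), the ideal $J_{m+1}$ annihilates the image of $\gamma+\theta$. In case (2) this image contains $f_iD^\lambda$. In case (3) it contains a nonzero submodule of $f_iD^\lambda$, and hence the socle.
\end{proof}

\begin{proposition}\label{prop:exceptional}
Let $I$ be a unitary ideal contained in a $\gamma$-ideal $J$, and suppose that $[x_1,x_2]\notin J$.
\begin{enumerate}
\item If $p$ is odd, then $J_2=0$, and so $I\subseteq\fR_\gamma$.
\item If $p$ is odd and $\gamma=0$, then $I\subseteq\fU$.
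\item If $p=2$ and $\gamma=1$, then $I\subseteq\fU$.
\item If $p\geq5$ and $\gamma=1$, then $I\subseteq\fR_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis gives $J_1=0$, so the partition $(1)$ lies in $\Phi$.

(1) If $J_2\neq0$, then $J_2$ contains $1+(01)$ or $1-(01)$. In either case both $3$-cycles are congruent to $1$ modulo $J_3$. Thus $[x_1,x_2]\in J$, a contradiction.

For parts (2) and (3), it suffices to show that $(m)$ and $(m-1,1)$ lie in $\Phi$ for infinitely many $m$ prime to $p$. Indeed, for these $m$ the ideal $J_m$ then annihilates the permutation module $F^m=D^{(m)}\oplus D^{(m-1,1)}$. By restriction, the same holds for all $m$. For $f\in I$, the matrix entry of $f$ from the index of $y$ to the index $0$ is the sum of the coefficients of the monomials ending in $y$. So Lemma~\ref{lem:UG}(2) applies.

(2) Suppose that $(m)\in\Phi$. By Lemma~\ref{lem:branch}(2), we have $(m,1)\in\Phi$, and also $(m+1)\in\Phi$ if $p\nmid m$. If $p\mid m$, then $(m,1)$ has addable nodes of residue $0$ in rows $1$ and $2$, and both of its removable nodes have residue $-1$. Hence $(m+1,1)\in\Phi$ by Lemma~\ref{lem:branch}(3). The addable node in its first row has residue $1\neq-1$, so $(m+1)\in\Phi$ by Lemma~\ref{lem:branch}(1). By induction, $(m)$ and $(m,1)$ lie in $\Phi$ for all $m$.

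(3) Here $\partial^{m-1}$ is the augmentation of $FS_m$, so $(m)\in\Phi$ for all $m$. Suppose that $\lambda=(2a+2,1)\notin\Phi$ for some $a\geq1$, and put $m=2a+3$. Then $e_\lambda\in J_m$.

Let $V=F^3$, so that $\dim V=\gamma$ in $F$. Put $E=T((2,1))$ and $M=T((a))^{[1]}$. Every permutation has trace $1$ on $V^{\otimes a}$, and $e_{(a)}$ has augmentation $1$. By (T1), $\dim M$ is therefore odd, and the trivial module is a summand of $M\otimes M^*$. Also, $E$ is a summand of $E\otimes E^*\otimes E$. By (T3), it follows that $E$ is a summand of $T(\lambda)\otimes T(\lambda)^*\otimes E$. Using (T1) again, we obtain $GL(V)$-maps
\[
V^{\otimes3}\xrightarrow{\ \varphi\ }V^{\otimes m}\otimes(V^*)^{\otimes m}\otimes V^{\otimes3}\xrightarrow{\ \psi\ }V^{\otimes3}
\qquad\text{with}\qquad\psi\,(e_\lambda\otimes1\otimes1)\,\varphi=e_{(2,1)} .
\]

By the first fundamental theorem of invariant theory, which holds in any characteristic~\cite{DP}, the maps $\varphi$ and $\psi$ are linear combinations of maps composed of permutations, evaluations and coevaluations. The left side is therefore the action of a linear combination of elements $\partial^m(e\sigma)$, where $\sigma\in S_{m+3}$ and $e$ is $e_\lambda$ placed on the last $m$ points. These elements lie in $J_3$. Since $FS_3$ acts faithfully on $V^{\otimes3}$, we get $e_{(2,1)}\in J_3$.

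This idempotent generates the simple block of $FS_3$, which is the annihilator of $1+(012)+(021)$. That block contains $(012)-(021)=[x_1,x_2]$, a contradiction.

(4) Since $J_2=0$, we have $(1,1)\in\Phi$, and then $(2,1)\in\Phi$ by Lemma~\ref{lem:branch}(2). We claim that both steps
\[
(c+1,c)\longrightarrow(c+2,c)\longrightarrow(c+2,c+1),\qquad c\geq1,
\]
preserve membership in $\Phi$. The added nodes have residues $c+1$ and $c-1$. The only removable node below either of them has residue $c-2$. So Lemma~\ref{lem:branch}(2) applies, unless $c\equiv-2$ in the first step or $c\equiv0$ in the second.

In these two cases $c\geq3$. We first add a node in row $3$. It has residue $-2$, so Lemma~\ref{lem:branch}(2) allows this. The residues, listed from top to bottom, are then as follows.
\[
\begin{array}{c|c|c|c}
\text{partition}&c\bmod p&\text{addable nodes}&\text{removable nodes}\\ \hline
(c+1,c,1)&-2&-1,\,-3,\,-1,\,-3&-2,\,-4,\,-2\\
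(c+2,c,1)&0&2,\,-1,\,-1,\,-3&1,\,-2,\,-2
\end{array}
\]
As $p\geq5$, Lemma~\ref{lem:branch}(3) now adds the desired node. After that, the addable nodes in the first two rows have residues $0,-3$ in the first case and $2,0$ in the second. None of these equals $-2$, so Lemma~\ref{lem:branch}(1) removes the third row again. This proves the claim.

Thus $(a+1,a)\in\Phi$ for all $a\geq1$. By Lemma~\ref{lem:branch}(1), we may pass to $(a,a)$, and from $(a,b)$ to $(a,b-1)$ as long as $a-b\leq p-3$. Hence $\Phi$ contains every partition $(a,b)$ with $a-b\leq p-2$.

The function $t_2$ is the character of $(F^2)^{\otimes m}$. By (T1) and (T2), it is an $F$-linear combination of the characters of the modules $D^{(a,b)}$ with $a-b\leq p-2$. So $t_2$ vanishes on $J$. Lemma~\ref{lem:gamma}(2) gives $J_m\subseteq\fN^2_m$ for all $m$, and hence $I\subseteq\fR_2$.
\end{proof}

\begin{proposition}\label{prop:extremal}
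Every extremal ideal is contained in a member of $\mathcal L$.
\end{proposition}

\begin{proof}
Let $I$ be extremal of type $(1,\gamma)$, and take $J$ as in Proposition~\ref{prop:trace}. The Jucys--Murphy elements $L$ have their eigenvalues in $\mathbb F_p$. If $\gamma\notin\mathbb F_p$, then $J_1=0$ and Lemma~\ref{lem:gamma}(1) give $J=0$, contrary to $I\neq0$. So $\gamma\in\mathbb F_p$.

Let $p$ be odd. We may choose the sign of $\gamma$ so that $\gamma\in\Gamma$, or $\gamma=0$, or $\gamma=1$ and $p\geq5$. Proposition~\ref{prop:exceptional} covers these three cases. If $p=2$, it covers $\gamma=1$.

In every characteristic, the only type left is therefore $(-1,0)$, where $-1=1$ if $p=2$. By Proposition~\ref{prop:unique}, it suffices to show that the extremal ideal $\fG$ has this type.

For $p=2$, the only other type would give $\fG\subseteq\fU$, which is false. For odd $p$, a type $(1,\gamma)$ would place $\fG$ in a $\gamma$-ideal with $J_2=0$. This is impossible, because contracting $x,y$ in $[[x_1,x],y]$ gives the nonzero element $2\gamma x_1-2\tr(x_1)$ of $FS_2$.
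\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For an associative algebra $A$ over any field of characteristic $p>0$, the following conditions are equivalent.
\begin{enumerate}
\item The sequence $c_n(A)$ is polynomially bounded.
\item $c_n(A)<2^{n-1}$ for at least one $n$.
\item $I(A)$ is contained in none of the ideals $\fU$, $\fG$ and $\fR_\gamma$, $\gamma\in\Gamma$.
\item $A$ satisfies some identity $\pi_r$, and also a multilinear identity that fails in $UT_2$.
\end{enumerate}
If the field is infinite, they are also equivalent to the condition that $R_I\notin\var(A)$ for all $I\in\mathcal L$.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(3)$ follows from Lemmas~\ref{lem:UG} and~\ref{lem:gamma}(3). Assume (3). If $I(A)$ contained no $\pi_r$, it would lie in an extremal ideal, and hence in a member of $\mathcal L$ by Proposition~\ref{prop:extremal}. This proves (4). The implication $(4)\Rightarrow(1)$ is Proposition~\ref{prop:nilp}, and the last assertion is Remark~\ref{rem:var}.
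\end{proof}

The bound in condition (2) cannot be improved, since $c_n(\fG)=2^{n-1}$.

\begin{corollary}
Over an infinite field of characteristic $p$, the varieties of almost polynomial growth are exactly the varieties $\var(R_I)$, where $I$ is a maximal member of $\mathcal L$. Every variety whose growth is not polynomial contains one of them. Moreover:
\begin{enumerate}
\item if $p=2$, there are exactly two, given by $\fU$ and $\fG$;
\item if $p=3$ or $5$, there are exactly three, given by $\fU$, $\fG$ and $\fR_2$;
\item if $p\geq7$, there are at most $(p+1)/2$, and they include those given by $\fU$, $\fG$ and $\fR_2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two assertions follow from Theorem~\ref{main} and Remark~\ref{rem:var}. The ideal $\fU$ is maximal in $\mathcal L$, because it is the only member containing $\pi_2$. The ideal $\fG$ is maximal, because it is extremal and does not lie in $\fU$. For odd $p$, Lemma~\ref{lem:R2} shows that $\fR_2$ is maximal and differs from both.
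\end{proof}

\section{An application to central codimensions}

The central codimension $c_n^z(A)$ is the dimension of $P_n$ modulo the polynomials whose values on $A$ are all central. In characteristic zero, results of Giambruno and Zaicev~\cite{GZ} and Kemer's dichotomy imply that $c_n^z(A)$ and $c_n(A)$ are polynomially bounded simultaneously. The same holds in positive characteristic, with an explicit gap.

\begin{corollary}
Let $A$ be an algebra over a field of characteristic $p>0$. If $A$ satisfies the conditions of Theorem~\ref{main}, then $c_n^z(A)$ is polynomially bounded. Otherwise, $c_n^z(A)\geq2^{n-2}$ for all $n\geq2$.
\end{corollary}

\begin{proof}
The first assertion follows from $c_n^z(A)\leq c_n(A)$. If condition (4) of Theorem~\ref{main} fails, then $I(A)$ lies in $\fU$ or in an extremal ideal $I$.

In the first case, every multilinear central polynomial of $A$ is central on $UT_2$. The evaluations in the proof of Lemma~\ref{lem:UG}(1) take the noncentral value $e_{12}$, so $c_n^z(A)\geq2^{n-1}$.

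In the second case, let $f\in P_{n-1}$ be such that $fx_n$ is central on $A$. Then $[fx,y]\in I$. Since $I$ is unitary, $[f,y]\in I$, and so $f[x,y]\in I$. The substitution $x\mapsto wx$ now gives $fw[x,y]\in I$, and Lemma~\ref{lem:prime}(1) yields $f\in I$. Therefore $c_n^z(A)\geq c_{n-1}(I)\geq2^{n-2}$, by Lemma~\ref{lem:lower}.
\end{proof}

\end{document}
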